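\documentclass[toc=bib,DIV=15]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
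\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\LEq}{LEq}

\begin{document}
\title{Cup products in the cohomology of unordered configurations on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cohomology ring of $B_k(\Sigma_g)$, the unordered configuration space of $k$ points on a closed orientable surface, at the primes $p\geq5$.
We first identify the cohomology ring of each component of $\Map(\Sigma_g,S^2)$, with $6$ inverted, with an explicit Tor algebra.
We then show that this algebra surjects onto the cohomology of $B_k(\Sigma_g)$, and that modulo $p$ the surjection is bijective in degrees at most $(p-1)k/p$.
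This holds for all $g$ and $k$.
For the torus and $p\nmid k$ we determine the ring in all degrees, with its Steenrod operations: it is an exterior algebra tensored with a truncation of a free divided power algebra.
\end{abstract}

\tableofcontents

\addsec{Introduction}

Write $B_k(M)$ for the space of $k$-element subsets of a manifold $M$, and $\Sigma_g$ for the closed orientable surface of genus $g$.
For $g\geq1$ the space $B_k(\Sigma_g)$ is aspherical, so its cohomology ring is that of the braid group of $\Sigma_g$ on $k$ strands.
For the classical braid groups this ring was worked out at every prime in the 1970s~\cite{Fuk70,CLM76,Vai78}.
This article concerns the same question for closed surfaces and primes $p\geq5$.

Most earlier results on surfaces are additive.
The Betti numbers are known over $\F_2$~\cite{BCT89} and over $\Q$~\cite{DK17}, and Pagaria found the rational cohomology ring for the torus~\cite{Pag20}.
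At odd primes, Bianchi--Stavrou computed the homology for surfaces with one boundary component~\cite{BS24}; based mapping spaces had been studied by Kallel~\cite{Kal01}.
For closed surfaces, Bendersky--Miller and Cantero--Palmer compare different values of $k$ in a stable range~\cite{BM14,CP15}.
Kallel--Salvatore show that the components of $\Map(\Sigma_g,S^2)$ have at most two mod-$p$ homologies, additively~\cite[Theorem~1.8]{KS06}.
For the torus, Chen--Zhang excluded $p$-torsion for $k\leq p$~\cite{CZ24}.
Idrissi--Roca i Lucio extended this to $k<2p$ and found a class of order $p$ in $H_{2p-2}(B_{2p}(\Sigma_1);\Z)$ for $p\geq5$; they leave higher weights and higher genus open~\cite{IR26}.
As far as we know, the cup product at odd primes has not been determined for any closed surface of positive genus beyond the torsion-free range.

Two difficulties separate the ring from the groups.
The first is that the cellular and stable models see the superposition of configurations, which is only the leading term of the cup product; compare~\cite{Sta24}.
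A spectral sequence therefore leaves multiplicative extensions to be resolved.
The general theorems that resolve them in the Eilenberg--Moore spectral sequence assume polynomial cohomology~\cite{Fra21,Hor24}, whereas the spaces arising here have exterior and divided power cohomology.
The second difficulty appears outside the stable range, where one must know exactly which stable classes vanish on $B_k(\Sigma_g)$, and not only their leading terms.
We overcome the first difficulty in every genus, and the second for the torus when $p\nmid k$.

\subsection*{Main results}

Let $R$ be a principal ideal domain in which $6$ is invertible.
We write $\Lambda$ and $\Gamma$ for exterior and divided power algebras over $R$, and set
\begin{equation*}
A_g=R[t]/(t^2)\otimes\Lambda(x_1,\dots,x_{2g}),
\qquad
P_g=\Gamma(f)\otimes\Lambda(z_1,\dots,z_{2g}),
\end{equation*}
with $|x_i|=1$, $|t|=|f|=2$ and $|z_i|=3$.
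Let $\theta=\sum_{i=1}^g x_{2i-1}x_{2i}$; its divided powers $\theta^{[n]}=\theta^n/n!$ are integral.
For $m\in\Z$, let $A_{g,m}$ denote $A_g$ with the $P_g$-algebra structure
\begin{equation*}
z_i\longmapsto tx_i,
\qquad
f^{[n]}\longmapsto\theta^{[n]}-mt\,\theta^{[n-1]}\quad(n\geq1).
\end{equation*}

\begin{theoremintro}\label{thmA}
For all $g\geq0$ and $m\in\Z$, the space of maps of degree $m$ from $\Sigma_g$ to $S^2$ satisfies
\begin{equation*}
H^*(\Map_m(\Sigma_g,S^2);R)\cong\Tor^{P_g}(A_{g,m},R)
\end{equation*}
as graded $R$-algebras, where Tor carries its total degree and its usual product.
\end{theoremintro}

For $R=\F_p$, Tate's resolution~\cite{Tat57} identifies the right-hand side with the cohomology of the commutative differential graded algebra
\begin{gather*}
\cM_{g,m}=A_g\otimes\Gamma(y_1,\dots,y_{2g})\otimes\Lambda(\alpha_0,\alpha_1,\dots)\otimes\Gamma(\beta_0,\beta_1,\dots),\\
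dy_i=tx_i,\qquad d\alpha_j=\varphi_j,\qquad d\beta_j=\varphi_j^{p-1}\alpha_j,
\qquad\text{where }\varphi_j=\theta^{[p^j]}-mt\,\theta^{[p^j-1]}.
\end{gather*}
Here $|y_i|=2$, $|\alpha_j|=2p^j-1$, $|\beta_j|=2p^{j+1}-2$, and $d(u^{[n]})=u^{[n-1]}du$.

\begin{theoremintro}\label{thmB}
Let $g\geq0$, $k\geq1$ and $m=k+g-1$.
There is a surjection of graded algebras
\begin{equation*}
\Tor^{P_g}(A_{g,m},R)\longrightarrow H^*(B_k(\Sigma_g);R)
\end{equation*}
which is bijective in degrees at most $4k/5$.
For $R=\F_p$, with $p\geq5$, it is bijective in degrees at most $(p-1)k/p$.
\end{theoremintro}

The cohomology of $B_k(\Sigma_g)$ vanishes above degree $k+1$, so the proportion of degrees left out is about $1/p$.
The degree $2p-2$ at $k=2p$ studied in~\cite{IR26} lies inside the range.
Two consequences can be read off from $\cM_{g,m}$.
Every class of positive degree in $H^*(B_k(\Sigma_g);\F_p)$ has vanishing $p$th power, with no restriction on the degree.
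Also, in the range of Theorem~\ref{thmB}, the \emph{ring} depends on $k$ only through whether $p$ divides $k+g-1$.

For the torus, consider the algebra
\begin{equation*}
E=\Lambda(\xi,\alpha_1,\alpha_2,\dots)\otimes\Gamma(y_1,y_2,\beta_0,\beta_1,\dots)
=H^*\bigl(S^3\times(\Omega S^3)^2\times\Omega^2S^3\langle3\rangle;\F_p\bigr),
\end{equation*}
where $|\xi|=3$ and $S^3\langle3\rangle$ is the $3$-connected cover.
Give $\xi$, $y_i$, $\alpha_j$, $\beta_j$ the weights $3$, $2$, $2p^j$, $2p^{j+1}$, an $n$th divided power having $n$ times the weight.
Let $E_{\geq k}$ be the ideal spanned by the monomials of weight at least $k$.

\begin{theoremintro}\label{thmC}
If $p\geq5$ and $p\nmid k$, there is an isomorphism of algebras over the Steenrod algebra
\begin{equation*}
H^*(B_k(\Sigma_1);\F_p)\cong H^*(\Sigma_1;\F_p)\otimes E/E_{\geq k}.
\end{equation*}
\end{theoremintro}

For $p>k$ this has the form of Pagaria's rational ring~\cite{Pag20}.
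For $k=6$ and $p\geq5$ it gives $\dim H^5=9$, in agreement with Napolitano's integral computation as quoted in~\cite{IR26}.

\subsection*{Proof strategies}

Once $6$ is inverted, $\Map_m(\Sigma_g,S^2)$ is the homotopy fibre of an explicit map
\begin{equation*}
\rho:S^2\times(S^1)^{2g}\longrightarrow\Omega S^3\times(S^3)^{2g},
\end{equation*}
which induces $P_g\to A_{g,m}$.
Rationally this recovers Haefliger's model~\cite{Hae82}.
To prove Theorem~\ref{thmA}, we put an extra grading on the chains of the fibre which is preserved by the diagonal.
Such a grading makes the Eilenberg--Moore spectral sequence collapse, and it splits the filtration multiplicatively.
It plays the role of the weight grading of Hodge theory.

We do not ask the grading to respect any higher coherence of the diagonal, since the cup product needs none.
Complexes with a diagonal are closed under colimits and tensor products, and the fibre can be built by these operations from circles, one handle at a time.
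The whole construction then rests on a few maps between circles and tori and on a single homotopy.
The obstruction to grading this homotopy is reversed by the elliptic involution, so it vanishes.

Theorem~\ref{thmB} follows by scanning.
Surjectivity in all degrees comes from an Euler class on the compactified configuration space.

For Theorem~\ref{thmC}, the marked-point transfer of~\cite{IR26} shows that the homology of $B_k(\Sigma_1)$ is generated under translations by classes from the punctured torus.
We have to locate these classes exactly in the homology of the mapping space, on which a group of maps to $SU(2)$ acts.
We do so by induction on the degree: after adding a second handle, a Dehn twist expresses each new class through products of classes of smaller degree.

\subsection*{Outlook}

Our description is not complete.
We do not determine the kernel of the map in Theorem~\ref{thmB} above degree $(p-1)k/p$ when $g\neq1$, nor for the torus when $p\mid k$.
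We also say nothing about $p=3$.
The map $\rho$ comes from a null-homotopy of the commutator on $SU(2)$, which exists only after inverting $6$.
The prime $3$ is also the exceptional one in~\cite{IR26}.

\section{Background}

We fix notation and state the results on scanning and on surfaces with boundary that are used later.

\subsection{Notation and scanning}

Throughout, $p\geq5$ is a prime, $G=SU(2)$, $U=\Omega^2S^3$ and $J=\Omega S^3$.
Pushouts, orbit spaces and relative products are meant in the homotopical sense.
We write $\Sigma_{g,1}$ for the surface of genus $g$ with one boundary component, and take configurations in its interior.

For a compact connected oriented surface $S$, let $F(S)$ be the space of sections of the bundle of spheres $TS\cup\{\infty\}=S(TS\oplus\R)$ which equal $\infty$ near $\partial S$.
Let $F_k(S)$ be the component of sections with $k$ zeros, counted with sign.
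Scanning is a map $B_k(S)\to F_k(S)$~\cite{McD75}; a formula is recalled in Section~\ref{sec:scanning}.
Trivializing $T\Sigma_g\oplus\R$ gives~\cite{BM14}
\begin{equation}\label{eq:degree}
F_k(\Sigma_g)\cong\Map_{k+g-1}(\Sigma_g,S^2).
\end{equation}

Suppose that $S$ has boundary.
Adding a point near the boundary identifies the spaces $F_k(S)$ with one another up to homotopy, and we put $\cH(S)=H_*(F_0(S))$.
McDuff's theorem says that $\cH(S)$ is the colimit of the groups $H_*(B_k(S))$~\cite{McD75}.
We denote the image of $H_*(B_k(S))$ by $\cF_k\subset\cH(S)$, and call $k$ the \emph{weight}.
Boundary connected sum gives products $\cH(S)\otimes\cH(S')\to\cH(S\natural S')$, under which weights add.

\subsection{Known results}

By F.~Cohen's computation~\cite[Part~III]{CLM76},
\begin{equation}\label{eq:cohen}
H_*(U;\F_p)=\Lambda(\check\alpha_0)\otimes\cB,
\qquad
\cB=\Lambda(\check\alpha_1,\check\alpha_2,\dots)\otimes\F_p[\check\beta_0,\check\beta_1,\dots]=H_*(\Omega^2S^3\langle3\rangle;\F_p).
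\end{equation}
The generators are primitive, of degrees $|\check\alpha_j|=2p^j-1$ and $|\check\beta_j|=2p^{j+1}-2$.
The Hopf map identifies $U$ with $F_0(D^2)$, and then $\check\alpha_j$ has weight $2p^j$ and $\check\beta_j$ has weight $2p^{j+1}$.
We write $w(\gamma)$ for the weight of a monomial $\gamma$.
The group $H_q(U;\Z_{(p)})$ is $\Z_{(p)}$ for $q=0,1$, zero for $1<q<2p-2$, and torsion for larger $q$.

\begin{theorem}[{Bianchi--Stavrou~\cite[Theorem~B, Corollaries~B.1, B.2, C.4, C.6, and Section~4]{BS24}}]\label{thm:bs}
Let $S=\Sigma_{g,1}$.
\begin{enumerate}[label=(\alph*)]
\item With any coefficient ring $R'$, the maps $H_*(B_{j-1}(S))\to H_*(B_j(S))$ are split injective. The sum of their cokernels is
\begin{equation*}
\Ext_{\Gamma(f)}\bigl(\Lambda(x_1,\dots,x_{2g}),R'\bigr)\otimes\Sym(H_1(S)),
\end{equation*}
where $f^{[n]}$ acts by $(2\theta)^{[n]}$. Here $x_i$ has weight $1$, while $f$ and $H_1(S)$ have weight $2$. A class of weight $j$ and Ext-degree $s$ has homological degree $j-s$.
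\item The groups $H_n(B_n(S);\Z_{(p)})$ and $H_n(B_{n+1}(S);\Z_{(p)})$ are torsion-free.
\item The product $H_*(B_n(S))\otimes H_1(\Sigma_{1,1})\to H_{*+1}(B_{n+1}(\Sigma_{g+1,1}))$ is split injective.
\item If $g=1$, then $\dim H_*(B_j(S);\F_p)=\sum_\gamma\dim H_*(B_{j-w(\gamma)}(S);\Q)$, summed over the monomials $\gamma\in\cB$.
\item If $g=1$, choose two disjoint arcs that cut $S$ into a disc. Then $H^n(B_n(S);\Z)$ is generated by the Poincar\'e duals of the cells of configurations having $r$ points on the first arc and $n-r$ on the second, for $0\leq r\leq n$.
\end{enumerate}
\end{theorem}

Over $\Q$ the algebra $\Gamma(f)$ is polynomial, so (a) shows that $H_n(B_{n+1}(S);\Q)\to\cH_n(S;\Q)$ is an isomorphism.

\section{The mapping space as a homotopy fibre}

We replace the mapping space by the fibre of an explicit map, and then assemble this fibre from handles.

\subsection{The classifying map}

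Put $T=(S^1)^{2g}$, $Q=S^2\times T$ and $W=\Omega S^3\times(S^3)^{2g}$, so that $H^*(Q;R)=A_g$ and $H^*(W;R)=P_g$.
We also write $x_i:T\to S^1$ for the projections.
Define $\rho=(\rho_0,\dots,\rho_{2g}):Q\to W$ as follows.
For $i\geq1$, the map $\rho_i$ is $\id\times x_i$ followed by the collapse $S^2\times S^1\to S^3$.
The map $\rho_0$ is the loop product of a map $S^2\to\Omega S^3$ of degree $-m$ with the $g$ maps
\begin{equation*}
T\xrightarrow{(x_{2i-1},x_{2i})}T^2\longrightarrow S^2\longrightarrow\Omega S^3.
\end{equation*}
Then $\rho^*z_i=tx_i$ and $\rho^*f=\theta-mt$.
Since $H^*(Q;\Z)$ is torsion-free, $\rho^*$ is the structure map of $A_{g,m}$.
Let $Z_m$ be the homotopy fibre of $\rho$.

\begin{proposition}\label{prop:fibre}
The spaces $\Map_m(\Sigma_g,S^2)$ and $Z_m$ are joined by a zigzag of $\Z[1/6]$-homology equivalences.
\end{proposition}

\begin{proof}
Map $\Sigma_g$ into the fibration $S^2\to\CP^\infty\to BG$, and pass to the homotopy fibres of the evaluation maps to $BG$.
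As $\Map_m(\Sigma_g,\CP^\infty)\simeq\CP^\infty\times T$, this presents $\Map_m(\Sigma_g,S^2)$ as the homotopy fibre of a map
\begin{equation*}
\rho':Q\longrightarrow W'_g=\Map_*(\Sigma_g,BG).
\end{equation*}
The groups $H^3(W'_g)$ and $H^2(W'_g)$ are generated by the K\"unneth components of $c_2$, as in~\cite{AB83}.
On $Q\times\Sigma_g$ the class $-c_2$ becomes the square of $t+\sum_ix_i\otimes e_i+m\omega$, where $(e_i)$ is a symplectic basis of $H^1(\Sigma_g)$ and $\omega$ is the orientation class.
So these generators pull back to $\pm2tx_i$ and $\pm2(\theta-mt)$.

The pinch map $\Sigma_g\to S^2\vee\Sigma_1\vee\dots\vee\Sigma_1$ identifies maps to $\CP^\infty$ of multidegree $(m,0,\dots,0)$ with maps of degree $m$, up to homotopy equivalence.
Hence $\rho'$ factors as
\begin{equation}\label{eq:pinch}
Q\longrightarrow\Omega G\times(W'_1)^g\longrightarrow W'_g.
\end{equation}
The first component of the first map is defined on $S^2$, and the others on the $g$ quotients $S^2\times T^2$ of $Q$.

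The space $W'_g$ consists of $g$ pairs of elements of $G$ together with a path from the product of their commutators to $1$.
The second map in~\eqref{eq:pinch} multiplies paths.
The commutator $G\times G\to G$ factors through $S^6$, and $\pi_6(S^3)=\Z/12$.
Invert $6$ and choose a null-homotopy of the commutator.
This identifies $W'_g$ with $W$ in every genus, in such a way that the second map in~\eqref{eq:pinch} multiplies the coordinates in $\Omega G$ and keeps the others.

Finally, $\pi_4(S^3)$ and $\pi_5(S^3)$ are $2$-groups.
A map from $S^2\times T^2$ to the localization of $S^3$ or of $\Omega S^3$ is therefore determined by the pullback of the fundamental class.
It follows that the localization of $\rho'$ is that of $\rho$, followed by self-equivalences of the factors of $W$ induced by maps $S^3\to S^3$ of degree $\pm2$.
Since $W$ and $W'_g$ are simply connected, localizing them does not change the $\Z[1/6]$-homology of the fibres.
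\end{proof}

Let $N_g\to T$ be the principal $U$-fibration classified by $\rho_0|_T$.
The other components of $\rho$ are constant on $T$.
Restricting the proof above over the base point of $S^2$ therefore gives the following statement.

\begin{corollary}\label{cor:based}
After inverting $6$, the group $\Map_*(\Sigma_g,G)$ is equivalent to $U\times J^{2g}$, and $F_0(\Sigma_{g,1})$ is equivariantly homology equivalent to $N_g\times J^{2g}$.
The product $F_0(\Sigma_{1,1})^2\to F_0(\Sigma_{2,1})$ corresponds to a map $N_1\times N_1\to N_2$ over $T^2\times T^2$, times the identity of $J^4$.
\end{corollary}

\subsection{Gluing from handles}\label{sec:gluing}

Let $O$ be a pointed circle, which will serve as the boundary of a $2$-cell and as the equator of $S^2$.
By the theorems of May and James~\cite{May72}, $U$ is the free $E_2$-space on the pointed space $O$, and $J$ is the free $E_1$-space on $O\wedge S^1$.
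Let $\eta:O\to U$ and $\eta':O\wedge S^1\to J$ be the canonical maps.
As $U$ is an $E_2$-space, right $U$-spaces have a product $\times_U$, which corresponds to the loop product of classifying maps to $BU=\Omega S^3$.
For a $U$-space $N$, multiplying $\eta:O\times U\to U$ by $N$ gives a $U$-map $O\times N\to N$, written $(s,n)\mapsto\eta(s)n$.

Let $V=S^1\vee S^1$, let $i:V\to T^2$ be the inclusion, and let $c:O\to V$ be the attaching map of the $2$-cell.
With suitable orientations, the usual clutching description of principal fibrations gives three identifications.
\begin{enumerate}[label=(G\arabic*)]
\item The $U$-space $N_1$ is the pushout of $V\times U\leftarrow O\times U\to U$. The left map is the $U$-map extending $(c,\eta):O\to V\times U$, and the right map is the projection.
\item We have $N_g=N_1\times_U\dots\times_UN_1$, with $N_0=U$.
\item Put $Y=N_g\times J^{2g}$. As a right $(U\times J^{2g})$-space, $Z_m$ is the pushout of $Y\leftarrow O\times Y\xrightarrow{\kappa}Y$. The left map is the projection, and
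\begin{equation*}
\kappa\bigl(s,n,(u_i)_i\bigr)=\Bigl(\eta(s^{-m})\,n,\ \bigl(\eta'(s\wedge x_i(n))\,u_i\bigr)_i\Bigr).
\end{equation*}
\end{enumerate}

\section{A grading compatible with the diagonal}

We now grade the chains of every space in Section~\ref{sec:gluing}.
The new grading is called the \emph{level}, to keep it apart from degree and weight.

\subsection{Complexes with a diagonal}

Let $\cD$ be the derived $\infty$-category of $R$, or the $\infty$-category of its objects graded by levels $\ell\geq0$.
For $C\in\cD$, put $\sT C=(C\otimes C)^{hC_2}$; this is a summand of $C\otimes C$ because $2$ is invertible.
An augmentation $\varepsilon:C\to R$ gives a map $\pi=1\otimes\varepsilon:\sT C\to C$, and a \emph{diagonal} on $C$ is a section of $\pi$.
We impose no coassociativity.
This is a counital variant of the $2$-truncated coalgebras of Heuts~\cite{Heu21}.

Formally, let $u:\cD_{/R}\to\cD$ be the forgetful functor.
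Augmented objects with a diagonal form the pullback of lax equalizers
\begin{equation*}
\LEq(u,\sT u)\times_{\LEq(u,u)}\cD_{/R},
\end{equation*}
where the first map composes with $\pi$ and the second equips an object with its identity.
The functor $\sT$ is lax symmetric monoidal and $\pi$ is a monoidal transformation.
By~\cite[Proposition~II.1.5 and Construction~IV.2.1]{NS18}, this $\infty$-category is therefore cocomplete and symmetric monoidal, with colimits and tensor products computed in $\cD$.
We call it $\cK$ in the ungraded case and $\cK^{\mathrm{gr}}$ in the graded case.
Singular chains and the sum over all levels give functors
\begin{equation*}
\mathrm{Spaces}\xrightarrow{\ C_*\ }\cK\xleftarrow{\ \bigoplus\ }\cK^{\mathrm{gr}},
\end{equation*}
both of which are symmetric monoidal and preserve colimits.

A \emph{lift} of a diagram of spaces is a diagram in $\cK^{\mathrm{gr}}$ together with an identification of its sum with the chains of the given diagram.
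Lifts of algebras and modules are defined in the same way.
Lifts pass to products, composites and colimits.
They therefore also pass to free $E_n$-algebras on pointed objects and to relative products of modules~\cite[Sections~3.1, 4.4 and~5.1]{Lur17}.
A lift of a space grades its cohomology by level, and levels add under cup product.

Suppose that $C$ is pointed, and write $C=R\oplus\bar C$.
Then $\sT C=R\oplus\bar C\oplus\sT\bar C$, and a diagonal amounts to a map $\bar C\to\sT\bar C$.
Denote the fibre of this map by $\sL C$.
If the map $\bar C\to\sT\bar C$ is zero, the formula for mapping spaces in a lax equalizer gives
\begin{equation}\label{eq:maps}
\Map_*(C,D)\simeq\Map_{\cD}(\bar C,\sL D)
\end{equation}
for every pointed $D$.
When $C$ and $D$ are graded and $\bar C$ is concentrated in level $\ell$, the graded maps form the direct factor of the ungraded mapping space given by the level-$\ell$ part of $\sL D$.

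For a product $D$ of wedges of circles, $H_2D\to\Lambda^2H_1D$ is injective.
The long exact sequence defining $\sL D$ then gives
\begin{equation}\label{eq:L}
\begin{gathered}
0\to\coker(H_2D\to\Lambda^2H_1D)\to H_1\sL D\to H_1D\to0,\\
H_2\sL D=\coker(H_3D\to H_1D\otimes H_2D),
\end{gathered}
\end{equation}
and the map $H_2\sL D\to H_2D$ is zero.

\subsection{The elementary maps}

The chains of a pointed circle carry a unique diagonal, since $\sT(R[1])=0$.
We lift $S^1$ with $H_1$ in level $1$, and $O$ with $H_1$ in level $2$.
Tori and $O\wedge S^1$ receive the induced lifts.
By~\eqref{eq:maps} and~\eqref{eq:L}, every pointed map $O\to O^n$ or $S^1\to S^1$ lifts.

The map $\bar C_*(V)\to\sT\bar C_*(V)$ is null for degree reasons.
A null-homotopy gives a lift of $V$ with $H_1$ in level $1$, and we must choose it with some care.
Let $a,b$ generate $\pi_1V$, so that $c=aba^{-1}b^{-1}$.
Define $\iota:V\to V$ by
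\begin{equation*}
\iota(a)=(ab)a^{-1}(ab)^{-1},\qquad\iota(b)=(ab)b^{-1}(ab)^{-1}.
\end{equation*}
Then $\iota c\simeq c$, and $\iota$ acts by $-1$ on $H_1V$.
By~\eqref{eq:maps} and~\eqref{eq:L}, the group of homotopy classes of pointed automorphisms of $C_*(V)$ in $\cK$ is $\Hom(H_1V,\Lambda^2H_1V)\rtimes\mathrm{GL}(H_1V)$.
The element $-1$ acts by $-1$ on the first factor and $2$ is invertible, so $\iota$ is conjugate to $(0,-1)$.
We may thus choose the lift of $V$ so that $\iota$ lifts, and we do so.

Put $D=T^2\times V$, and let $f_0=(*,\id)$ and $f_1=(i,\id)$ be the two maps $V\to D$.
The composites $f_0c$ and $f_1c$ are homotopic as pointed maps.
The homotopy $h$ is unique up to homotopy, because $D$ is aspherical.

\begin{lemma}\label{lem:square}
The maps $c$, $f_0$ and $f_1$ lift.
For any lifts of these maps, the homotopy $h$ lifts as well.
\end{lemma}

\begin{proof}
The homology of $\sL V$ is $H_1V\oplus\Lambda^2H_1V$, concentrated in degree $1$.
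As $c$ is null-homologous, its class lies in $\Lambda^2H_1V$, which has level $2$.
So $c$ has a lift, and the lift is unique up to contractible choice.
Next, $H_1\sL D=H_1D\oplus\Lambda^2H_1V$, and the second summand is detected by the projection to $V$.
Both $f_0$ and $f_1$ project to the identity, so both lift.

Given the lifts, $h$ is a path in $\Map_*(O,D)\simeq\Map(R[1],\sL D)$ whose ends lie in the factor of level $2$.
Its projection to the other factors is a loop.
By~\eqref{eq:L} the group $H_2\sL D$ lies in level $3$, so this loop is a class $o\in H_2\sL D$.
The homotopy lifts if and only if $o=0$.

We claim that $o$ does not depend on the lifts of $f_0$ and $f_1$.
Two lifts of $f_r$ differ by a loop in $\Map_*(V,D)$, and $o$ changes by the composite of that loop with $c$.
Now $c:R[1]\to\sL V$ factors through $\sT\bar C_*(V)[-1]$.
By naturality of $\sT\bar C[-1]\to\sL C$, composition with $c$ therefore factors through the forgetful map from $\Map_*(V,D)$ to the space of maps $\bar C_*(V)\to\bar C_*(D)$.
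This forgetful map is zero on fundamental groups, since $H_2\sL D\to H_2D$ is zero.
The claim follows.

Let $\iota_D:D\to D$ be the product of the inversion of $T^2$ with $\iota$.
It lifts, and it acts by $-1$ on $H_1D\otimes H_2D$.
Postcomposing $f_0$, $f_1$ and $h$ with $\iota_D$ thus replaces $o$ by $-o$.
Precomposing $f_0$ and $f_1$ with $\iota$ leaves $o$ unchanged, because $\iota$ lifts and $\iota c\simeq c$.
But $\iota_Df_r\simeq f_r\iota$, and all pointed homotopies involved are unique.
The two operations therefore produce the same diagram of spaces.
Hence $o=-o$, and $o=0$.
\end{proof}

\subsection{Lifting the fibre}

\begin{proposition}\label{prop:lift}
The $E_1$-space $\Omega W=U\times J^{2g}$ and its module $Z_m$ have lifts.
In the induced gradings of the homology of $W=*/\Omega W$ and of $Q=Z_m/\Omega W$, level equals degree.
\end{proposition}

\begin{proof}
The spaces $U$ and $J$ are free on $O$ and on $O\wedge S^1$.
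So they lift, as an $E_2$-algebra and an $E_1$-algebra respectively, and so do $\eta$ and $\eta'$.
The map $(c,\eta)$ is the diagonal of $O$ followed by $c\times\eta$, so it lifts.
By (G1) and (G2), the $U$-modules $N_1$ and $N_g$ lift.

We next lift the graph $N_1\to T^2\times N_1$ of the projection to $T^2$.
It is induced by a map from the span in (G1) to the product of that span with $T^2$.
On $V\times U$ this map is $f_1\times\id$, and on the other two terms it is the inclusion of the base point of $T^2$.
The right square commutes canonically, and the left square commutes by the $U$-linear extension of $(h,\eta)$.
By Lemma~\ref{lem:square}, applied with the product lift of $f_0$, this map of spans lifts.
Taking the $g$-fold product over $U$ lifts the graph $N_g\to T\times N_g$.

The map $\kappa$ in (G3) is a composite of products of the following maps of modules:
the map $O\to O^{2g+1}$ given by $s\mapsto(s^{-m},s,\dots,s)$;
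the graph $N_g\to T\times N_g$;
the collapse $O\times S^1\to O\wedge S^1$;
and the actions $O\times N_g\to N_g$ and $(O\wedge S^1)\times J\to J$.
All of these lift.
Hence so does $\kappa$, and so does the pushout $Z_m$.

It remains to compute levels.
The algebra $H_*(*/U)=H_*(\Omega S^3)$ is generated by the suspension of $H_1(O)$, of degree and level $2$.
The reduced homology of $*/J=S^3$ is the suspension of $H_2(O\wedge S^1)$, of degree and level $3$.
The space $N_1/U$ is the cone of $c$, so level equals degree in its homology, and therefore in that of $Y/\Omega W=(N_1/U)^g$.
Finally, by (G3), the cofibre of $C_*(Y/\Omega W)\to C_*(Q)$ is $C_*(Y/\Omega W)$ shifted by $2$ in both degree and level.
\end{proof}

\section{Proof of Theorem~\ref{thmA}: multiplicative collapse}

We use the level grading to split the Eilenberg--Moore filtration.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:fibre} it is enough to treat $Z_m$.
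The space $W$ is simply connected, and $Q$ and $W$ have free cohomology of finite type.
So the Eilenberg--Moore spectral sequence of $\rho$ converges strongly, as a spectral sequence of algebras~\cite{EM66,Smi67}:
\begin{equation*}
E_2^{-s,n}=\Tor^{P_g}_{s,n}(A_{g,m},R)\Longrightarrow H^{n-s}(Z_m;R).
\end{equation*}
It is the spectral sequence of the cosimplicial space $Q\times W^\bullet$ under $Z_m$~\cite{Rec70}.

This cosimplicial space is obtained from $Z_m$ by iterating the monad which sends an $\Omega W$-space to its orbit space with the trivial action.
On chains, the monad is $M\mapsto M\otimes_{C_*(\Omega W)}R$.
By Proposition~\ref{prop:lift}, the coaugmented cosimplicial complex $C_*(Z_m)\to C_*(Q\times W^\bullet)$ is therefore graded by level.
Moreover, $H^n(Q\times W^s)$ lies in level $n$.

Thus $E_r^{-s,n}$ lies in level $n$.
For $r\geq2$ the differential $d_r$ preserves the level and changes $n$, so it vanishes.
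Hence $E_2=E_\infty$.
The filtration of $H^j(Z_m)$ is by graded submodules, and its quotient $E_\infty^{-s,j+s}$ lies in level $j+s$.
So the level-$(j+s)$ part of $H^j(Z_m)$ lies in the corresponding stage of the filtration and maps isomorphically onto $E_\infty^{-s,j+s}$.
Levels add under cup product, because $Z_m$ has a lift.
These maps therefore form an isomorphism of algebras $H^*(Z_m;R)\cong E_\infty=E_2$.
\end{proof}

\section{Scanning and Theorem~\ref{thmB}}\label{sec:scanning}

We first show that scanning is surjective in cohomology, and then bound its kernel.
Surjectivity is standard for open manifolds~\cite{McD75}.
We include a proof for closed surfaces, which is a variant of the usual stable splitting argument.

\begin{lemma}\label{lem:surjective}
With coefficients in any ring, $H^*(F_k(\Sigma_g))\to H^*(B_k(\Sigma_g))$ is split surjective.
\end{lemma}

\begin{proof}
Choose a metric and a small $\delta>0$.
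The configurations whose points are at least $10\delta$ apart form a subspace $K$, homotopy equivalent to $B_k(\Sigma_g)$.
For $\mathbf q\in K$, the scanned section $s_{\mathbf q}$ is $\infty$ outside the $\delta$-discs around the points $q\in\mathbf q$.
On such a disc, $s_{\mathbf q}(x)$ is a positive multiple of $\exp_x^{-1}(q)$.

Let $\bar B$ be the Fulton--MacPherson compactification of $B_k(\Sigma_g)$~\cite{Sin04}, a compact oriented $2k$-manifold with boundary.
It carries an oriented bundle with fibre $\bigoplus_iT_{x_i}\Sigma_g$ at $\mathbf x=\{x_1,\dots,x_k\}$.
This bundle has the section
\begin{equation*}
\nu_i(\mathbf x)=\sum_{j\neq i}\chi\bigl(d(x_i,x_j)\bigr)\,u_{ij}.
\end{equation*}
Here $u_{ij}\in T_{x_i}\Sigma_g$ is the unit vector pointing away from $x_j$, and $\chi\geq0$ is supported in $[0,2\delta]$ with $\chi(0)=1$.
For $s\in F_k(\Sigma_g)$, consider the equations
\begin{equation}\label{eq:zeros}
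s(x_i)=\nu_i(\mathbf x)\qquad(1\leq i\leq k).
\end{equation}

They have no solution on $\partial\bar B$.
Indeed, at a boundary point there is a maximal set $I$, with $|I|\geq2$, such that the $x_i$ for $i\in I$ coincide.
This cluster has an infinitesimal shape $(v_i)_{i\in I}$, with $\sum v_i=0$ and the $v_i$ not all equal.
Then $\sum_{i\in I}\langle\nu_i,v_i\rangle=\sum_{i<j}|v_i-v_j|>0$, whereas $\sum_{i\in I}\langle s(x_i),v_i\rangle=0$ if $s$ is finite at the cluster.
Pulling back the Thom class along $(s(x_i)-\nu_i)_i$ therefore gives a class
\begin{equation*}
e\in H^{2k}\bigl(F_k(\Sigma_g)\times(\bar B,\partial\bar B)\bigr).
\end{equation*}
The formula $z\mapsto(e\smile z)/[\bar B]$ defines a map $H^*(B_k(\Sigma_g))\to H^*(F_k(\Sigma_g))$.

Now let $s=s_{\mathbf q}$ and let $\mathbf x$ solve~\eqref{eq:zeros}.
Each $x_i$ lies within $\delta$ of some $q_i\in\mathbf q$, and points in different discs do not interact in $\nu$.
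The function $\sum_id(x_i,q_i)^2$ has non-negative derivative along $\nu$, since $d(-,q)^2$ is convex on each disc.
Its derivative along $(s(x_i))_i$ is negative unless $x_i=q_i$ for all $i$.
As the $x_i$ are distinct, the only solution is $\mathbf x=\mathbf q$.
It is transverse, because $\nu$ vanishes near it.
Thus $e$ restricts on $K\times(\bar B,\partial\bar B)$ to the class of the diagonal, and our map is a section of the restriction map, up to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Theorem~\ref{thmA}, the identification~\eqref{eq:degree} and Lemma~\ref{lem:surjective} give the surjection.

Let $S=\Sigma_{g,1}$ and $\lambda=(p-1)/p$, and use coefficients in $\F_p$.
Filtering the module $\Lambda(x_1,\dots,x_{2g})$ by weight shows that the group in Theorem~\ref{thm:bs}(a) is a subquotient of
\begin{equation*}
\Lambda(x_1,\dots,x_{2g})^\vee\otimes H_*(U)\otimes\Sym(H_1(S)).
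\end{equation*}
Every generator has degree at least $\lambda$ times its weight, except for the exterior class $\check\alpha_0$ of degree $1$ and weight $2$.
So classes of weight $j$ have degree at least $\lambda(j-2)+1$.
Consequently
\begin{equation*}
H_i\bigl(F_k(S),B_k(S)\bigr)=0\qquad\text{for }i<\lambda(k-1)+1.
\end{equation*}

Fix a point $q\in\Sigma_g$.
Scanning compares the Gysin sequence of the configurations containing $q$ with that of the sections vanishing at $q$.
This gives an exact sequence
\begin{equation*}
H_i\bigl(F_k(S),B_k(S)\bigr)\longrightarrow H_i\bigl(F_k(\Sigma_g),B_k(\Sigma_g)\bigr)\longrightarrow H_{i-2}\bigl(F_{k-1}(S),B_{k-1}(S)\bigr).
\end{equation*}
The middle group therefore vanishes for $i\leq\lambda k$, which proves the statement for $\F_p$.
For $i\leq4k/5$ it vanishes at all primes $p\geq5$.
By finite generation it then vanishes with coefficients in $\Z[1/6]$, and universal coefficients give the statement for $R$.
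\end{proof}

The two consequences stated in the introduction follow at once.
In $\cM_{g,m}$, the $p$th power map is additive on even elements and kills every monomial of positive degree.
The algebra $\cM_{g,m}$ depends only on $m$ modulo $p$, and for $p\nmid m$ rescaling $t$ and the $y_i$ identifies it with $\cM_{g,1}$.

\section{Proof of Theorem~\ref{thmC}: the torus in all degrees}

We determine the image of $H_*(B_k(\Sigma_1))$ in the homology of the mapping space, beginning with the punctured torus.

\subsection{The punctured torus}

Until Corollary~\ref{cor:filtration}, coefficients are in $\Z_{(p)}$.
For a surface $S$ with boundary, let $\cG(S)$ be the group of sections of the bundle of groups $\mathrm{Spin}(TS\oplus\R)$ which are trivial near $\partial S$.
It acts on $F(S)$.
Up to homotopy, this action is natural for embeddings and commutes with adding a point.
A framing identifies $\cG(S)$ with $\Map_*(S/\partial S,G)$.
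There is a natural isomorphism $\pi_2\cG(S)\otimes\Z_{(p)}\cong H^1(S,\partial S)\cong H_1(S)$, and we write $\check y_v\in H_2(\cG(S))$ for the Hurewicz image of $v\in H_1(S)$.

For $S=\Sigma_{1,1}$, with homology basis $a,b$, Corollary~\ref{cor:based} gives
\begin{equation*}
\cH(\Sigma_{1,1})=H_*(N_1)\otimes\Z_{(p)}[\check y_a,\check y_b].
\end{equation*}
In the Serre spectral sequence of $U\to N_1\to T^2$, the only differential sends $[T^2]\otimes\gamma$ to $\pm\check\alpha_0\gamma$.
So $H_*(N_1)$ is free of ranks $1,2,2,1$ in degrees $0,1,2,3$, is zero in degrees $4$ to $7$, and is torsion above.
Modulo $p$ it is a free $\cB$-module on its part of degree at most $3$.
Put
\begin{equation*}
\cS=H_{\leq3}(N_1)\otimes\Z_{(p)}[\check y_a,\check y_b],
\qquad
\cS'=\bigl(H_2(N_1)\oplus H_3(N_1)\bigr)\otimes\Z_{(p)}[\check y_a,\check y_b].
\end{equation*}
Then $\cS$ is a complement to the torsion in $\cH(\Sigma_{1,1})$.

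Configuration spaces provide a second complement.
For $S=\Sigma_{g,1}$, let $\cE^0_n(S)\subset\cE_n(S)\subset\cH_n(S)$ be the images of $H_n(B_n(S))$ and of $H_n(B_{n+1}(S))$.
By Theorem~\ref{thm:bs}(a) and (b), $\cE_n(S)$ is a torsion-free direct summand of full rank.
We omit $S$ from the notation in genus one.
Our aim is to show that the two complements coincide.

\begin{lemma}\label{lem:top}
The projection $\cH_n(\Sigma_{1,1})\to\cS_n/\cS'_n$ restricts to an isomorphism on $\cE^0_n$.
\end{lemma}

\begin{proof}
Restricting sections to the two arcs of Theorem~\ref{thm:bs}(e) gives a map $F_0(\Sigma_{1,1})\to(\Omega S^2)^2$.
It is the quotient by $U$, so it corresponds to $N_1\times J^2\to T^2\times J^2$.
In homology it is therefore the given projection, followed by an embedding of $\cS/\cS'$.

On $B_n(\Sigma_{1,1})$ this map lists, in order along each arc, the transverse positions of the points in a thin strip around the arc.
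The result is a pair of words in the James construction on $S^1$.
The preimage of the centre of the cell of words of lengths $r$ and $n-r$ is, transversally, the corresponding cell in Theorem~\ref{thm:bs}(e).
So $H^n((\Omega S^2)^2)\to H^n(B_n(\Sigma_{1,1}))$ is surjective.
Dually, $\cE_n^0\to\cS_n/\cS'_n$ is split injective.
By Theorem~\ref{thm:bs}(a), both groups have rank equal to the coefficient of $s^n$ in $(1+2s)/(1-s^2)^2$.
\end{proof}

\begin{proposition}\label{prop:complements}
In $\cH(\Sigma_{1,1})$ we have $\cE_n=\cS_n$ for all $n$.
\end{proposition}

\begin{proof}
For $n\leq7$ there is no torsion, so both sides equal $\cH_n(\Sigma_{1,1})$.
Let $n\geq8$, and assume the result in lower degrees.
We work in $\Sigma_{2,1}=\Sigma_{1,1}\natural\Sigma_{1,1}$, with homology basis $a_1,b_1,a_2,b_2$.
A product $u\cdot u'$ has $u$ on the first handle and $u'$ on the second.

We first show that
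\begin{equation}\label{eq:products}
\cS_i\cdot\cS_j\subset\cE_{i+j}(\Sigma_{2,1})\qquad\text{for }i,j<n.
\end{equation}
By induction and Lemma~\ref{lem:top}, $\cS_i=\cE_i=\cE^0_i+\cS'_i$, and likewise for $j$.
The products $\cE^0_i\cdot\cE_j$ and $\cE_i\cdot\cE^0_j$ have weight at most $i+j+1$, so they lie in $\cE_{i+j}(\Sigma_{2,1})$.
It remains to see that $\cS'\cdot\cS'=0$.
For $r=2,3$, the group $H_r(N_1)$ lies in Serre filtration $r-1$.
A product of two such classes lies in $H_q(N_2)$ with $q\leq6$, and in filtration $q-2$.
That stage of the filtration is zero, because $H_*(U)$ vanishes in degrees $2$ to $6$.
This proves~\eqref{eq:products}.

Let $A$ be an annulus around $b_2$, and let $S'=\Sigma_{1,1}\natural A\subset\Sigma_{2,1}$.
Let $\cZ\subset\cH(\Sigma_{2,1})$ be the $\Z_{(p)}[\check y_{a_1},\check y_{b_1},\check y_{b_2}]$-submodule generated by the image of $\cH_{\leq4}(S')$.
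The product $F_0(\Sigma_{1,1})\times F_0(A)\to F_0(S')$ has a homotopy section.
Indeed, the collapse map $S'/\partial S'\to\Sigma_1\vee A/\partial A$ becomes a homotopy equivalence after projecting $A/\partial A$ radially to $S^1$.
By the K\"unneth theorem, $\cH_{\leq4}(S')$ is thus spanned by products, and so $\cZ\subset\cS\cdot\cS$.
Now~\eqref{eq:products} gives
\begin{equation}\label{eq:mixed}
\check y_{a_1}\check y_{a_2}\,\cZ_{n-3}+\check y_{a_1}\check y_{b_2}\,\cZ_{n-3}\subset\cE_{n+1}(\Sigma_{2,1}).
\end{equation}
This is because the left side is spanned by products whose two factors have degree at least $2$, and hence at most $n-1$.

Consider the Dehn twist about a simple closed curve in $S'$ of class $a_1+b_2$.
It preserves $\cZ$ and $\cE_{n+1}(\Sigma_{2,1})$.
It fixes $\check y_{a_1}$ and sends $\check y_{a_2}$ to $\check y_{a_2}\pm(\check y_{a_1}+\check y_{b_2})$.
Applying it to the first term of~\eqref{eq:mixed} and subtracting, we obtain
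\begin{equation*}
\check y_{a_1}^2\,\cZ_{n-3}\subset\cE_{n+1}(\Sigma_{2,1}).
\end{equation*}

Let $e\in\cE^0_1$ be the class of one point travelling along $b_2$, and let $u\in\cS_{n-4}$.
Then $u\cdot e\in\cZ_{n-3}$, so $(\check y_a^2u)\cdot e$ lies in $\cE_{n+1}(\Sigma_{2,1})$.
Write $\check y_a^2u=u'+\tau$, with $u'\in\cE_n$ and $\tau$ torsion.
The product $u'\cdot e$ lies in $\cE_{n+1}(\Sigma_{2,1})$, and hence so does $\tau\cdot e$.
That group is torsion-free, so $\tau\cdot e=0$, and Theorem~\ref{thm:bs}(c) gives $\tau=0$.
Thus $\check y_a^2\cS_{n-4}\subset\cE_n$, and the same argument applies to $\check y_b$.

Since $n\geq8$, each basis element of $\cS_n$ contains at least three factors $\check y$, so it is divisible by $\check y_a^2$ or $\check y_b^2$.
Therefore $\cS_n\subset\cE_n$.
Both are complements to the torsion, so they are equal.
\end{proof}

From now on coefficients are in $\F_p$, and $\cS$ denotes its reduction.
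Thus $\cH(\Sigma_{1,1})=\cB\otimes\cS$.

\begin{corollary}\label{cor:filtration}
With $\gamma$ ranging over the monomials of $\cB$,
\begin{equation*}
\sum_{w(\gamma)+i<j}\gamma\,\cS_i\ \subset\ \cF_j\ \subset\sum_{w(\gamma)+i\leq j}\gamma\,\cS_i.
\end{equation*}
\end{corollary}

\begin{proof}
The action of $U=\cG(D^2)$ is the product with $F_0(D^2)$, so $\gamma\cF_r\subset\cF_{r+w(\gamma)}$.
Let $\cS^{(r)}$ be the reduction of $\cE_{<r}\oplus\cE^0_r$, with $\cS^{(r)}=0$ for $r<0$.
It is contained in $\cF_r$, and by Proposition~\ref{prop:complements} it lies between $\cS_{<r}$ and $\cS_{\leq r}$.
Its dimension is that of $H_*(B_r(\Sigma_{1,1});\Q)$.
So $\cF_j$ contains $\bigoplus_\gamma\gamma\,\cS^{(j-w(\gamma))}$, and the two have the same dimension by Theorem~\ref{thm:bs}(d).
\end{proof}

\subsection{The closed torus}

Assume that $p\nmid k$, and put $X=\Map_k(\Sigma_1,S^2)$.
The group $\cG=\Map(\Sigma_1,G)=\cG(\Sigma_{1,1})\rtimes G$ acts on $X$.
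The torus $\Sigma_1$ acts by translation on $B_k(\Sigma_1)$, on $X$ and on $\cG$, compatibly with scanning and with the action of $\cG$.

Let $\check\xi\in H_3(\cG)$ be the class of the constant maps.
By Corollary~\ref{cor:based} and~\eqref{eq:cohen}, the primitives of $H_*(\cG)$ are spanned by
\begin{equation}\label{eq:primitives}
\check\beta_j^{p^r},\qquad\check\alpha_j,\qquad\check y_a^{p^r}\text{ and }\check y_b^{p^r},\qquad\check\xi.
\end{equation}
Their degrees are congruent to $0$, $1$, $2$ and $3$ respectively modulo $2p-2\geq8$.
The commutator of $\check\xi$ with another generator is primitive, and no primitive has its degree.
So $H_*(\cG)$ is graded commutative, and it equals $\Lambda(\check\alpha_0)\otimes\cR$, where
\begin{equation*}
\cR=\Lambda(\check\xi)\otimes\F_p[\check y_a,\check y_b]\otimes\cB.
\end{equation*}
The coalgebra $\cR$ is dual to the algebra $E$ of Theorem~\ref{thmC}, compatibly with Steenrod operations.
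We give it the dual weights, and write $\cR_{<k}$ for the part of weight less than $k$.

\begin{lemma}\label{lem:orbit}
Acting on the class $[*]$ of a point gives an isomorphism of coalgebras
\begin{equation*}
H_*(\Sigma_1)\otimes\cR\longrightarrow H_*(X),\qquad\tau\otimes h\longmapsto\tau h[*],
\end{equation*}
compatible with Steenrod operations.
\end{lemma}

\begin{proof}
There is a principal fibration $\cG\to X\to\Map_k(\Sigma_1,\CP^\infty)\simeq\CP^\infty\times T^2$.
Let $\tilde X$ be the $\Z^2$-cover of $X$ pulled back from the universal cover of $T^2$.
Then $\tilde X$ is the quotient of $\cG$ by a circle.
By the computation of $c_2$ in Proposition~\ref{prop:fibre}, this circle represents $\pm2k\check\alpha_0$.
As $p\nmid2k$, the orbit map induces $\cR\cong H_*(\tilde X)$.
The deck transformations commute with $\cG$, so they act trivially on $H_*(\tilde X)$.

Translation gives a map $\Sigma_1\times\tilde X\to X$ which is an equivalence on fibres over a map $\Sigma_1\to T^2$.
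On fundamental groups the latter is $\pm k$ times Poincar\'e duality, so it is an isomorphism in mod-$p$ homology.
Comparing Serre spectral sequences gives the isomorphism.
It is induced by a map of spaces, so it respects coproducts and Steenrod operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{lem:surjective}, $H_*(B_k(\Sigma_1))$ is a subcoalgebra of $H_*(X)$, and it is stable under $H_*(\Sigma_1)$.
By Lemma~\ref{lem:orbit} and duality, it is enough to prove that
\begin{equation}\label{eq:image}
H_*(B_k(\Sigma_1))=H_*(\Sigma_1)\,\cR_{<k}\,[*].
\end{equation}
Let $j_*:\cH(\Sigma_{1,1})\cong H_*(F_k(\Sigma_{1,1}))\to H_*(X)$ be induced by filling in the boundary.
It is linear over $\cB$, $\check y_a$ and $\check y_b$, and it sends $\cF_k$ into $H_*(B_k(\Sigma_1))$.

We first check that $j_*$ is onto in degree $3$.
In the Wang sequence of $X\to S^2$, its cokernel embeds in $\cH_1(\Sigma_{1,1})=H_1(T^2)$, and this embedding is dual to multiplication by $t$ on $x_1$ and $x_2$.
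The classes $tx_i$ are pulled back from $W$, so they vanish on $X$.
Hence $\check\xi[*]\in j_*\cS_3$.
It follows that a monomial $h\in\cR$ with $\cB$-factor $\gamma$ satisfies $h[*]\in j_*(\gamma\,\cS_i)$, where $w(\gamma)+i$ is the weight of $h$.
If this weight is less than $k$, Corollary~\ref{cor:filtration} gives $h[*]\in j_*\cF_k$.
This proves the inclusion $\supset$ in~\eqref{eq:image}.

For the converse we use the marked-point cover of~\cite{IR26}, namely
\begin{equation*}
\Sigma_1\times B_{k-1}(\Sigma_1\setminus\{0\})\longrightarrow B_k(\Sigma_1),\qquad(x,\mathbf q)\longmapsto x+(\mathbf q\cup\{0\}).
\end{equation*}
It has $k$ sheets, so it is surjective in mod-$p$ homology.
Thus $H_*(B_k(\Sigma_1))=H_*(\Sigma_1)\,j_*\cF_{k-1}$.
By Corollary~\ref{cor:filtration}, $\cF_{k-1}$ is contained in the span of the classes $hu$, where $u\in\cS_{\leq3}$ and $h\in\cR$ is a monomial without $\check\xi$ whose weight is less than $k-|u|$.
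By Lemma~\ref{lem:orbit}, $j_*u$ is a sum of terms $\tau h'[*]$ with $|\tau|+|h'|=|u|$.
The weight of $h'$ equals its degree, as that degree is at most $3$.
It remains to move $\tau$ past $h$.

A class $\sigma\in H_1(\Sigma_1)$ acts on $H_*(\cG)$ by a derivation $\partial_\sigma$ of degree $1$ which preserves primitives.
On $H_*(X)$ we have $h\sigma=\pm\sigma h\pm\partial_\sigma h$.
Comparing degrees with the list~\eqref{eq:primitives} gives
\begin{equation*}
\partial_\sigma\check y_v\in\langle\check\xi\rangle,\qquad
\partial_\sigma\check\xi=0,\qquad
\partial_\sigma\check\alpha_j\in\langle\check y_a^{p^j},\check y_b^{p^j}\rangle,\qquad
\partial_\sigma\check\beta_j\in\langle\check\alpha_{j+1}\rangle.
\end{equation*}
So $\partial_\sigma$ preserves $\cR$ and raises weight by at most $1$.
The algebra $H_*(\Sigma_1)$ is generated in degree $1$.
Hence $h\tau h'[*]$ is a sum of terms $\tau'h''[*]$ in which the weight of $h''$ exceeds that of $h$ by at most $|\tau|+|h'|=|u|$.
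These weights are less than $k$, which proves~\eqref{eq:image}.
\end{proof}

\end{document}
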